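\documentclass[leqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{\bf Contracting bubbles in a power-law Hele-Shaw flow.\\ Gauss curvature limit and round extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a bubble that contracts in a Hele-Shaw flow of a power-law fluid, so that the pressure is $p$-harmonic. We prove that there is an exponent $p_0$, depending only on the dimension, such that for $p\ge p_0$ every convex bubble shrinks to a round point. No smoothness, symmetry or bound on the eccentricity is assumed. For every $p>2$ the same holds for convex bubbles close to a ball. This is the sharp range for the local statement, and it confirms at the nonlinear level a prediction of McCue and King. The two results are linked by a third: as $p\to\infty$ the flow converges to the Gauss curvature flow, uniformly over all convex initial bodies.
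\end{abstract}

\section{Introduction}

A bubble $K_t\subset\R^n$, $n\ge2$, is surrounded by a power-law fluid, and its volume is removed at a constant rate. In the Hele-Shaw approximation \cite{AJ} the pressure $u$ and the inward normal speed $V$ of the interface satisfy
\begin{equation}\label{HS}
\begin{cases}
\Delta_pu:=\operatorname{div}(|Du|^{p-2}Du)=0&\text{in }\R^n\setminus K_t,\\
u=0,\quad V=|Du|^{p-1}&\text{on }\partial K_t,\\
|Du|^{p-2}Du\sim x/|x|^n&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The fluid is Newtonian if $p=2$ and shear-thinning if $p>2$. The bubble vanishes at a finite time $T$, and we ask for its shape just before that time.

For $p=2$ the problem reduces to an obstacle problem. Every ellipsoid shrinks homothetically, and the final shape remembers the initial one \cite{DF,EE}. No such reduction is known for $p\ne2$. King and McCue \cite{KM} studied that case by formal methods and proposed it for rigorous investigation. In \cite{MK} they linearized the planar problem and found that a shrinking disc is stable in a shear-thinning fluid and unstable in a shear-thickening one. This leaves open whether the nonlinear flow rounds bubbles, and what happens far from the disc. We know of no earlier rigorous result on either question.

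We work with convex bodies. Each one is the initial datum of a unique weak solution of \eqref{HS} made of convex bodies (Theorem~\ref{T:exist}). Let $B$ be the unit ball, and let $R(t)$ be the radius of a ball with the volume of $K_t$. For $\ell\ge1$ let $\lambda_\ell=\lambda_\ell(p)$ be the nonnegative root of
\begin{equation}\label{lambda}
\lambda^2+(p+n-2)\lambda=(p-1)a_\ell,\qquad a_\ell=(\ell-1)(\ell+n-1).
\end{equation}
Then $\lambda_1=0$ and $\lambda_\ell\le a_\ell$. The root is nondecreasing in $\ell$ and in $p$, and $\lambda_2>1$ exactly when $p>2$.

\subsection{\bf Results on the extinction shape}

Our main result concerns arbitrary convex data.

\begin{theorem}\label{T:main}
There is $p_0=p_0(n)<\infty$ with the following property. If $p\ge p_0$ and $K_0$ is any convex body, then there is a point $x_*$ such that, as $t\to T$,
\begin{equation}\label{round}
\frac{K_t-x_*}{R(t)}\to B\ \text{ in the Hausdorff metric},\qquad
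\Big|\frac{K_t-x_*}{R(t)}\sd B\Big|=O\big(R(t)^\mu\big)
\end{equation}
for every $\mu<\lambda_2(p)-1$.
\end{theorem}

Near the ball we can treat all shear-thinning exponents. We measure closeness to a ball by the asymmetry $\A(K)=\min_c|R(K)^{-1}(K-c)\sd B|$, where $R(K)=(|K|/|B|)^{1/n}$.

\begin{theorem}\label{T:local}
For every $p_1>2$ there is $\delta=\delta(n,p_1)>0$ such that \eqref{round} holds whenever $p\ge p_1$ and $K_0$ is a convex body with $\A(K_0)\le\delta$.
\end{theorem}

The shrinking ellipsoids show that $p=2$ cannot be included. It is essential for Theorem~\ref{T:main} that $\delta$ does not degenerate as $p\to\infty$.

\subsection{\bf Results on the limit $p\to\infty$}

For large $p$ the streamlines outside a convex bubble are almost normal rays. Since the flux at infinity is equidistributed in angle, one expects $V$ to approach the Gauss curvature. We make no claim to this heuristic; see \cite{KM} for formal results on \eqref{HS}. What we need is a version that holds uniformly, however thin the bubble is.

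\begin{theorem}\label{T:limit}
Given $\eps>0$ there is $p_\eps=p_\eps(n)$ such that the following holds for $p\ge p_\eps$. For every convex body $K_0$, the solution $K_t$ of \eqref{HS} and the Gauss curvature flow $K^\infty_t$ starting from $K_0$ satisfy
\[
|K_t\sd K_t^\infty|\le\eps|K_0|\qquad\text{for }0\le t<T.
\]
\end{theorem}

The Gauss curvature flow was introduced by Firey \cite{Fi} as a model for worn stones. It shrinks smooth uniformly convex bodies to round points, by the work of Gage and Hamilton \cite{GH}, Andrews \cite{An}, Guan and Ni \cite{GN}, and Brendle, Choi and Daskalopoulos \cite{BCD}. We use the entropy of \cite{Fi,GN} and the classification of solitons in \cite{BCD}.

The proofs are arranged as follows. Section~\ref{S:weak} defines solutions and proves an $L^1$ contraction property, by the classical method of Kato's inequality and doubling of variables. Section~\ref{S:special} constructs nearly spherical approximate solutions with errors independent of $p$. Section~\ref{S:local} combines them with a smoothing estimate to prove Theorem~\ref{T:local}. Theorem~\ref{T:limit} is proved in Section~\ref{S:limit}. In Section~\ref{S:main} we show that Firey's entropy drops by a definite amount each time the volume is halved, until the body is almost round, and we deduce Theorem~\ref{T:main}. Existence of solutions is proved in the appendix.

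\medskip
\noindent{\bf Notations.}
A \emph{body} is a compact convex set with nonempty interior. We write $B_r=rB$, $S=\partial B$, $\sigma$ for the area of $S$, and $\hat x=x/|x|$. The support function of $K$ is $h_K$, and $Dh_K(\theta)$ is the point of $K$ with outer normal $\theta$, which is unique for a.e.\ $\theta$. On bodies, the Hausdorff metric and the metric $|K\sd K'|$ define the same topology. See \cite{Sc} for this and other standard facts of convexity. We put
\[
\gamma=\frac{p-n}{p-1},\qquad \Gamma(x)=\Gamma(|x|)=\int_1^{|x|}r^{\gamma-1}\,dr,
\]
so that $|D\Gamma|^{p-2}D\Gamma=x/|x|^n$. The component of degree $\ell$ of $f\in L^2(S)$ in spherical harmonics is $f_\ell$. We always assume $p\ge2$. In Sections~\ref{S:special} and~\ref{S:local} the constants $c,C$ depend only on $n$ and on their subscripts, and never on $p$.

\section{Weak solutions}\label{S:weak}

Call a function \emph{normalized} if it is $C^1$ outside a ball and its gradient is $D\Gamma+o(|D\Gamma|)$ at infinity. We use three known facts.

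\begin{itemize}
\item[(G1)] For every body $K$ there is a continuous normalized $u_K\ge0$ that vanishes exactly on $K$ and is $p$-harmonic outside $K$. Its sublevel sets are convex. See \cite{Le,KV,CS} for $p<n$ and \cite{CC,ALSV} for $p\ge n$. The behaviour of the gradient at infinity follows from that of $u_K$ by scaling and interior $C^{1,\alpha}$ estimates.
\item[(G2)] At almost every point of $\partial K$, $Du_K$ has a nontangential limit $g\nu$, where $\nu$ is the outer normal. The nontangential maximal function of $|Du_K|$ belongs to $L^p(\partial K)$ \cite{LN}.
\item[(G3)] If continuous $p$-subharmonic functions converge locally uniformly, then their Riesz measures converge weakly \cite{TW}.
\end{itemize}

The function $u=u_K$ is $p$-subharmonic in $\R^n$. We set
\[
F=|Du|^{p-2}Du,\qquad \omega_K=\omega^p_K=\operatorname{div}F .
\]
This is a measure of mass $\sigma$ on $\partial K$. By (G2) and dominated convergence on the surfaces $\partial(sK)$, $s\downarrow1$, with $0\in\inte K$, it equals $g^{p-1}dS$. If $K\subset\inte B_L$ and $\psi$ is Lipschitz, then
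\begin{equation}\label{parts}
\int\psi\,d\omega_K=\int_{\partial B_L}\psi\,F\cdot\hat x-\int_{B_L}F\cdot D\psi,
\qquad
\int_{B_L}|Du|^p=\int_{\partial B_L}u\,F\cdot\hat x .
\end{equation}
The second identity is obtained by taking $\psi=(u-s)_+$ and letting $s\downarrow0$.

\begin{lemma}\label{L:comp}
Let $\Omega$ be the complement of a body, or an open half-space. Let $v,w\in C(\overline\Omega)$ be normalized, with $v$ $p$-subharmonic and $w$ $p$-superharmonic in $\Omega$. If $v\le w$ and $w\ge0$ on $\partial\Omega$, then $v\le w$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x_0\in\partial\Omega$ and $s>1$. Outside a large ball, $v-sw$ decreases strictly along rays from $x_0$. By the comparison principle, its maximum over $\overline\Omega\cap(x_0+B_L)$ is attained on the boundary of this set. For large $L$ it must therefore be attained on $\partial\Omega$, where $v-sw\le0$. Let $L\to\infty$ and $s\downarrow1$.
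\end{proof}

It follows that $u_K$ is unique, that it decreases when $K$ increases, and that $u_{sK}(x)=s^\gamma u_K(x/s)$. Comparison with balls shows that $u_K-\Gamma$ is bounded at infinity. If bodies $K_j$ converge to a body $K$, comparison with dilates of $K$ gives $u_{K_j}\to u_K$ locally uniformly. Hence $\omega_K$ depends weakly continuously on $K$, by (G3).

For any compact convex set $K$, let $\omega^\infty_K$ be the image of the surface measure $d\theta$ under $Dh_K$. This is the Gauss curvature measure of $K$. It too is weakly continuous in $K$, because $Dh_{K_j}\to Dh_K$ almost everywhere.

\begin{defn}
Let $2\le p\le\infty$. A \textbf{solution} is a continuous family of bodies $K_t$, $0\le t<T=|K_0|/\sigma$, such that
\begin{equation}\label{weak}
\frac d{dt}\int_{K_t}\eta\,dx=-\int\eta\,d\omega^p_{K_t}\qquad\text{for all }\eta\in C(\R^n).
\end{equation}
For $p=\infty$ we call it a Gauss curvature flow.
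\end{defn}

Solutions are nested, and $|K_t|=\sigma(T-t)$, so that $\dot R=-R^{1-n}$. The class of solutions is invariant under rigid motions and under the scaling $K_t\mapsto sK_{t/s^n}$.

\begin{lemma}\label{L:kato}
For $2\le p\le\infty$ and bodies $K,K'$,
\begin{equation}\label{kato}
\omega_K(\inte K')+\omega_{K'}(\inte K)\le\sigma .
\end{equation}
For $p=\infty$ this also holds for compact convex subsets of a subspace $E\ne\{0\}$, with interiors taken relative to $E$.
\end{lemma}

\begin{proof}
Let $p<\infty$. The function $\max(u_K,u_{K'})$ is $p$-subharmonic. Its gradient is $D\Gamma+o(|D\Gamma|)$ almost everywhere at infinity, so its Riesz measure has mass $\sigma$. This measure equals $\omega_K$ in $\inte K'$ and $\omega_{K'}$ in $\inte K$, and it vanishes on the overlap.

Let $p=\infty$ and $\theta\notin E^\perp$. If $Dh_K(\theta)\in\inte K'$, then $h_K(\theta)<h_{K'}(\theta)$. So the two sets of directions measured in \eqref{kato} are essentially disjoint.
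\end{proof}

\begin{theorem}\label{T:contr}
Let $K_t$ be a solution. Let $K'_t$ be a continuous family of bodies that satisfies \eqref{weak} with a weakly continuous family of measures $\mu_t$ in place of $\omega_{K'_t}$. Then
\[
|K_t\sd K'_t|\le|K_0\sd K'_0|+\int_0^t\|\mu_s-\omega_{K'_s}\|_{TV}\,ds .
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be a bounded probability density with compact support. Its convolutions with $\chi_{K_t}$ and $\chi_{K'_t}$ are continuous in space and time. Hence the function $\Psi(t)=\int\varphi(z)|K_t\cap(K'_t+z)|\,dz$ is $C^1$, and
\begin{equation}\label{Psi}
-\Psi'(t)=\int\varphi(z)\big[\omega_{K_t}(K'_t+z)+\mu_t(K_t-z)\big]\,dz .
\end{equation}
By Fubini's theorem, the boundaries of $K'_t+z$ and $K_t-z$ carry no mass for a.e.\ $z$. Write $e_t=\mu_t-\omega_{K'_t}$ and $\zeta(y)=\int\varphi(z)\chi_{K_t}(y+z)\,dz\in[0,1]$. By \eqref{kato},
\[
\frac d{dt}\big(|K_t|+|K'_t|-2\Psi\big)\le\int(2\zeta-1)\,de_t\le\|e_t\|_{TV}.
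\]
Integrate in time and let $\varphi$ concentrate at the origin.
\end{proof}

\begin{theorem}\label{T:exist}
For $2\le p\le\infty$, every body is the initial datum of a unique solution.
\end{theorem}

Uniqueness follows from Theorem~\ref{T:contr}. For $p=\infty$ and smooth uniformly convex data, the classical flow exists and remains smooth and uniformly convex up to time $T$ \cite{Ts}. General data are then reached by approximation, using Theorem~\ref{T:contr}. For $p<\infty$ see Appendix~\ref{S:exist}.

\begin{rmk}
For $p<\infty$ the last two proofs do not use the convexity of $K'_t$. So a classical solution of \eqref{HS} with convex initial datum agrees with ours for as long as it exists.
\end{rmk}

\section{Special solutions}\label{S:special}

The balls $c+B_{R(t)}$ are solutions for every $p$. We now compute the velocity of a perturbed ball. A direct expansion of $u$ would give errors of order $p\eps^2$. We avoid them by describing level sets through their support functions, a device familiar from work on Brunn--Minkowski inequalities \cite{CS}.

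\begin{lemma}\label{L:special}
Given $L\in\mathbb N$, there is $\eps_L>0$ such that the following holds for $2\le p<\infty$. Let $\psi=\sum_{\ell=1}^L\psi_\ell$ with $\|\psi\|_2\le\eps\le\eps_L$. Then $1+\psi$ is the support function of a smooth body $K$, and $\omega_K=V\,dS$ with
\[
\Big|V-1-\sum_{\ell=1}^L\lambda_\ell\psi_\ell(\nu)\Big|\le C_L\eps^2 .
\]
\end{lemma}

\begin{proof}
Step 1. Put $k_\ell=\lambda_\ell/(p-1)$ and, for $s\ge1$,
\[
h(\theta,s)=s+\Phi(\theta,s),\qquad\Phi=\sum_{\ell=1}^Ls^{-k_\ell}\psi_\ell(\theta).
\]
Since $0\le\lambda_\ell\le a_\ell$,
\begin{equation}\label{Phi}
\|\Phi\|_{C^2(S)}+(p-1)s\,\|\Phi_s\|_{C^1(S)}\le C_L\eps .
\end{equation}
For small $\eps$, the $h(\cdot,s)$ are support functions of smooth uniformly convex bodies whose boundaries foliate the exterior of $K$. Let $s(x)$ label the leaf through $x$. Let $r_{ij}=\nabla_{ij}h+h\delta_{ij}$, with inverse $r^{ij}$.

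The leaves are parametrized by $x=h\theta+\nabla h$. So $Ds=\theta/h_s$, the mean curvature is $\sum_i r^{ii}$, and the normal derivative is $h_s^{-1}(\partial_s-r^{ij}h_{sj}\nabla_i)$. Hence, for $U=G(s(x))$ with $G'>0$,
\begin{equation}\label{op}
\frac{h_s^3}{G'}\,|DU|^{2-p}\Delta_pU=(p-1)\frac{G''}{G'}h_s-(p-1)\big(h_{ss}-r^{ij}h_{si}h_{sj}\big)+h_s^2\sum_ir^{ii}.
\end{equation}

Step 2. Define $G_\pm$ by $G_\pm(1)=0$ and $(G'_\pm)^{p-1}=s^{1-n}\exp(\pm M\eps^2s^{-2})$. By \eqref{Phi}, the right side of \eqref{op} equals
\[
\Big[-(p-1)\Phi_{ss}+\frac{n-1}s\Phi_s-\frac{\Delta_S\Phi+(n-1)\Phi}{s^2}\Big]\mp\frac{2M\eps^2}{s^3}h_s+O\Big(\frac{C_L\eps^2}{s^3}\Big).
\]
The bracket vanishes, since \eqref{lambda} says that $(p-1)k_\ell(k_\ell+1)+(n-1)k_\ell=a_\ell$. For $M=M(n,L)$ large, $U_+=G_+(s)$ is therefore a supersolution and $U_-=G_-(s)$ is a subsolution. Both are normalized and vanish on $\partial K$. Lemma~\ref{L:comp} gives $U_-\le u_K\le U_+$.

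Thus $V$ lies between $e^{-M\eps^2}h_s^{1-p}$ and $e^{M\eps^2}h_s^{1-p}$, evaluated at $s=1$. There,
\[
h_s^{1-p}=\Big(1-\frac1{p-1}\sum\lambda_\ell\psi_\ell\Big)^{1-p}=1+\sum\lambda_\ell\psi_\ell+O(C_L\eps^2),
\]
uniformly in $p\ge2$.
\end{proof}

We will also use that the radial function of this body is $1+\psi+O(C_L\eps^2)$.

\section{Nearly round bubbles. Proof of Theorem~\ref{T:local}}\label{S:local}

In this section $2\le p<\infty$. We write
\[
[f]^2=\iint_{S\times S}\frac{|f(\theta)-f(\theta')|^2}{|\theta-\theta'|^n}\,d\theta\,d\theta',
\]
which is comparable to $\sum_\ell\ell\|f_\ell\|_2^2$.

\subsection{A smoothing estimate}

\begin{lemma}\label{L:diss}
If $B_{1/2}\subset K\subset B_{3/2}$ and $\rho$ is the radial function of $K$, then
\[
\int\Gamma\,d\omega_K\ge\int_S\Gamma(\rho)\,d\theta+c[\rho]^2 .
\]
\end{lemma}

\begin{proof}
Let $v=u_K-\Gamma$ and $F_0=x/|x|^n$. Using \eqref{parts} for the terms with $F$, and polar coordinates for those with $F_0$, we get
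\[
\int_{B_L\setminus K}(F-F_0)\cdot Dv=\int_{\partial B_L}v\,(F-F_0)\cdot\hat x+\int\Gamma\,d\omega_K-\int_S\Gamma(\rho)\,d\theta .
\]
The integral over $\partial B_L$ tends to zero as $L\to\infty$, because $v$ is bounded and $u_K$ is normalized. For $p\ge2$ we have the elementary inequality
\[
(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b)\ge\tfrac12|b|^{p-2}|a-b|^2 .
\]
So the integrand on the left is nonnegative, and it is at least $2^{-n}|Dv|^2$ in $B_2\setminus K$.

By convexity $\rho$ has Lipschitz constant at most $C$. Hence the map $(\theta,s)\mapsto((1-s)\rho(\theta)+2s)\theta$ from $S\times(0,1]$ onto $B_2\setminus K$ is uniformly bi-Lipschitz. Since $v=-\Gamma(\rho)$ on $\partial K$, the trace theorem gives
\[
[\Gamma(\rho)]^2\le C\int_{B_2\setminus K}|Dv|^2 .
\]
Finally, $\Gamma'\ge c$ on $[1/2,3/2]$.
\end{proof}

For a solution $K_t$ we use the time $\tau=-\log R(t)$ and put
\[
\tilde K_\tau(c)=\frac{K_t-c}{R(t)},\qquad a(\tau,c)=|\tilde K_\tau(c)\sd B| .
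\]
Theorem~\ref{T:contr}, applied with a shrinking ball, gives
\begin{equation}\label{grow}
a(\tau+s,c)\le e^{ns}a(\tau,c)\qquad(s\ge0).
\end{equation}

\begin{lemma}\label{L:smooth}
There is $\eps_1=\eps_1(n)>0$ such that, if $a(\tau_0,c)\le\eps\le\eps_1$, then at some time $\tau_*\in[\tau_0+1,\tau_0+2]$ the radial function $1+\phi$ of $\tilde K_{\tau_*}(c)$ satisfies
\[
\|\phi\|_\infty\le\tfrac12,\qquad\|\phi\|_2+[\phi]\le C\eps .
\]
\end{lemma}

\begin{proof}
Step 1. We may take $\tau_0=0$, $c=0$ and $\eps>0$. By \eqref{grow} and convexity, the radial function $\rho=1+\phi$ of $\tilde K_\tau$ satisfies $|\phi|\le1/2$ and $\|\phi\|_1\le C\eps$ for $0\le\tau\le2$. Consider
\[
\HH(\tau)=\int_S\int_1^\rho\Gamma(r)r^{n-1}\,dr\,d\theta=R^{-n-\gamma}\Big(\int_{K_t}\Gamma-\int_{B_R}\Gamma\Big).
\]
It is comparable to $\|\phi\|_2^2$. The singularity of $\Gamma$ stays inside $K_t$, so we may use $\Gamma$ in \eqref{weak}. Since $d\tau=R^{-n}dt$, we obtain
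\[
\HH'=(n+\gamma)\HH-\int\Gamma\,d\omega_{\tilde K_\tau}.
\]
Now $\int_S(\rho^n-1)=0$ and $\Gamma(\rho)=(\rho^n-1)/n+O(\phi^2)$, so $|\int_S\Gamma(\rho)|\le C\HH$. Lemma~\ref{L:diss} gives
\begin{equation}\label{Hineq}
\HH'\le C\HH-c[\phi]^2 .
\end{equation}

Step 2. We use Nash's argument \cite{Na}. Splitting the expansion in spherical harmonics at degree $N\ge1$ gives
\[
\|\phi\|_2^2\le CN^{n-1}\|\phi\|_1^2+CN^{-1}[\phi]^2 .
\]
Thus $y=\HH/\eps^2$ satisfies $y'\le Cy-cNy+CN^n$ for all $N\ge1$. Taking $N$ to be a small multiple of $y^{1/(n-1)}$, we find $y'\le-cy^{n/(n-1)}$ whenever $y\ge C$. Hence $y\le C$ on $[1,2]$, whatever the value of $y(0)$. Integrating \eqref{Hineq} gives $\int_1^2[\phi]^2d\tau\le C\eps^2$, and the lemma follows.
\end{proof}

\subsection{Improvement of roundness}

\begin{prop}\label{P:step}
Let $p_1>2$ and $0<\mu<\lambda_2(p_1)-1$. There are $M\ge1$ and $\eps_0>0$, depending only on $n,p_1,\mu$, with the following property. If $p\ge p_1$ and $a(\tau_0,c)\le\eps\le\eps_0$, then there are $\tau_1\in[\tau_0+1,\tau_0+M]$ and $c'\in\R^n$ with
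\[
a(\tau_1,c')\le e^{-\mu M}\eps,\qquad|c'-c|\le C\eps e^{-\tau_0}.
\]
\end{prop}

\begin{proof}
Step 1. Let $\tau_*$ and $\phi$ be given by Lemma~\ref{L:smooth}. Translate, rescale and shift time so that $c=0$ and $\tau_*$ corresponds to $t=0$, $R=1$. The volume constraint gives $|\phi_0|\le C\eps^2$. Also
\[
\Big\|\sum_{\ell>L}\phi_\ell\Big\|_2\le CL^{-1/2}\eps .
\]
Fix $L$ and $\Theta$, to be chosen below. For $e^{-\Theta}\le R(t)\le1$ and $\eps$ small, let $K'_t$ be the body with support function
\[
R(t)+\sum_{\ell=1}^LR(t)^{\lambda_\ell}\phi_\ell .
\]
Comparing radial functions, we get $|K_0\sd K'_0|\le CL^{-1/2}\eps+C_L\eps^2$.

Step 2. The boundary of $K'_t$ moves inward with speed
\[
R^{1-n}\Big(1+\sum\lambda_\ell R^{\lambda_\ell-1}\phi_\ell(\nu)\Big).
\]
By Lemma~\ref{L:special}, applied to $K'_t/R$, this differs from the density of $\omega_{K'_t}$ by at most $C_{L,\Theta}\eps^2$. Theorem~\ref{T:contr} gives
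\[
|K_t\sd K'_t|\le CL^{-1/2}\eps+C_{L,\Theta}\eps^2 .
\]

Step 3. Write $\phi_1(\theta)=c'\cdot\theta$, so that $|c'|\le C\eps$. Since $\lambda_1=0$, the support function of $(K'_t-c')/R$ is $1+\sum_{\ell=2}^LR^{\lambda_\ell-1}\phi_\ell$. At the time when $R=e^{-\Theta}$ we conclude that
\[
a(\Theta,c')\le Ce^{-(\lambda_2(p_1)-1)\Theta}\eps+Ce^{n\Theta}L^{-1/2}\eps+C_{L,\Theta}\eps^2 .
\]
Choose first $\Theta$, then $L$, then $\eps_0$, so that each term is at most $\frac13e^{-\mu(\Theta+2)}\eps$. The claim holds with $M=\Theta+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
Take $\mu=(\lambda_2(p_1)-1)/2$ and $\delta=\eps_0$. Iterating the proposition gives times $\tau_k$ and centres $c_k$ such that, with $\eps_k=e^{-k\mu M}\delta$,
\[
1\le\tau_{k+1}-\tau_k\le M,\qquad a(\tau_k,c_k)\le\eps_k,\qquad|c_{k+1}-c_k|\le C\eps_ke^{-\tau_k}.
\]
So $c_k$ converges to a point $x_*$, and $|c_k-x_*|\le C\eps_ke^{-\tau_k}$. Together with \eqref{grow}, this gives $a(\tau,x_*)=O(e^{-\mu\tau})$. Hausdorff convergence follows by convexity.

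Since $\A(K_t)\to0$, we may restart at a later time with $p_1=p$ and any $\mu<\lambda_2(p)-1$. This gives the stated rate.
\end{proof}

\section{The limit $p\to\infty$. Proof of Theorem~\ref{T:limit}}\label{S:limit}

\subsection{Convergence of the flux}

In the next lemma the limit set may have empty interior.

\begin{lemma}\label{L:flux}
Let $p_j\to\infty$, and let bodies $K_j\subset B$ converge to a compact convex set $K$. Then $\omega^{p_j}_{K_j}\to\omega^\infty_K$ weakly.
\end{lemma}

\begin{proof}
Step 1. Write $u=u_{K_j}$. We apply Aleksandrov's reflection method. Let $e$ be a unit vector, and let $y^*$ be the reflection of $y$ in the plane $\{y\cdot e=1\}$. Lemma~\ref{L:comp} gives $u(y^*)\le u(y)$ when $y\cdot e>1$. Hence $Du(x)\cdot e\ge0$ whenever $|x|\ge2$ and $x\cdot e=1$.

Letting $e$ vary, we find that for $|x|\ge2$ we have $F\cdot\hat x\ge0$, and the tangential part of $F$ has length at most $2|x|^{-1}F\cdot\hat x$. The flux of $F$ through each sphere is $\sigma$, and it is equidistributed at infinity. So for Lipschitz $f$ on $S$ and $L\ge2$,
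\begin{equation}\label{equi}
\Big|\int_{\partial B_L}f(\hat x)\,F\cdot\hat x-\int_Sf\,d\theta\Big|
=\Big|\int_{|x|>L}F\cdot D\big(f(\hat x)\big)\Big|\le\frac{C\operatorname{Lip}f}L ,
\end{equation}
with $C$ independent of $p_j$.

Step 2. Let $\eta$ be $1$-Lipschitz, and put $\psi_j(x)=\min_{y\in K_j}(|x-y|+\eta(y))$. This function is $1$-Lipschitz and equals $\eta$ on $K_j$. Since $|F|\le|Du|^{p_j}+1/p_j$, the identities \eqref{parts} give
\[
\int\eta\,d\omega^{p_j}_{K_j}\ge\int_{\partial B_L}(\psi_j-u)\,F\cdot\hat x-\frac{|B_L|}{p_j}.
\]
For $p_j>n$ and $y\in K_j$, Lemma~\ref{L:comp} gives $u\le|x-y|^\gamma/\gamma$. As $\gamma\to1$, it follows that $u\le\dist(\cdot,K_j)+o(1)$ on $\partial B_L$. Moreover,
\[
\psi_j(L\theta)-\dist(L\theta,K_j)=f_\eta(\theta)+O(1/L)+o(1),\qquad
f_\eta(\theta):=h_K(\theta)-\max_{y\in K}\big(y\cdot\theta-\eta(y)\big).
\]
Using \eqref{equi}, and letting $j\to\infty$ and then $L\to\infty$, we obtain
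\[
\liminf_j\int\eta\,d\omega^{p_j}_{K_j}\ge\int_Sf_\eta\,d\theta .
\]

Step 3. Apply this to $s\eta$ and divide by $s$. As $s\downarrow0$, the functions $f_{s\eta}/s$ stay bounded and converge to $\eta(Dh_K)$ almost everywhere. Hence
\[
\liminf_j\int\eta\,d\omega^{p_j}_{K_j}\ge\int\eta\,d\omega_K^\infty .
\]
The same holds for $-\eta$.
\end{proof}

\subsection{Convergence of the flow}

We use the Rogers--Shephard inequality \cite{RS}. If $P$ is the orthogonal projection onto a subspace $E$ of dimension $k$, then every body $K$ satisfies
\begin{equation}\label{RS}
|PK|_k\,\max_x|K\cap(x+E^\perp)|_{n-k}\le\binom nk|K| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:limit}]
Step 1. Suppose the statement fails for some $\eps>0$, along exponents $p_j\to\infty$ and initial bodies $K^j_0$. We may assume that $0\in K^j_0$, that $\operatorname{diam}K_0^j=1$, and that $K^j_0\to D$. The set $D$ spans a subspace $E\ne\{0\}$.

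Let $b=\eps/(8n)$, and let $\varphi_j$ be the uniform probability density on $bK^j_0$. By \eqref{RS}, the marginals of $\varphi_j$ on $E$ have uniformly bounded densities. So, along a subsequence, $\varphi_j\,dz$ converges weakly to an absolutely continuous probability measure $\varphi$ on $E$.

Step 2. Let $q_j$ be the supremum, over all bodies $A,A'\subset K_0^j$, of
\[
\int\varphi_j(z)\big[\omega^{p_j}_A(A'+z)+\omega^\infty_{A'}(A-z)\big]\,dz .
\]
We claim that $\limsup q_j\le\sigma$. Take almost maximizing pairs $A_j,A'_j$. We may assume that they converge to compact convex sets $A,A'\subset E$. By Lemma~\ref{L:flux} and the upper semicontinuity of mass on closed sets,
\[
\limsup q_j\le\int_E\big[\omega^\infty_A(A'+z)+\omega^\infty_{A'+z}(A)\big]\,d\varphi(z).
\]
Since $\varphi$ is absolutely continuous on $E$, Fubini's theorem allows us to replace the sets being measured by their interiors relative to $E$. Lemma~\ref{L:kato} proves the claim.

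Step 3. We drop the index $j$ from the bodies. If $0\ne z\in bK_0$, then $K_0$ has a chord parallel to $z$ of length at least $|z|/b$. By \eqref{RS} with $k=n-1$, every body $A\subset K_0$ then satisfies
\[
|A\setminus(A+z)|\le|z|\,|P_{z^\perp}K_0|_{n-1}\le nb|K_0| .
\]
Therefore $\Psi(t)=\int\varphi_j(z)|K_t\cap(K^\infty_t+z)|\,dz$ differs from $|K_t\cap K_t^\infty|$ by at most $nb|K_0|$. By \eqref{Psi}, $\Psi'\ge-q_j$. It follows that
\[
|K_t\sd K^\infty_t|=2\big(|K_0|-\sigma t-|K_t\cap K^\infty_t|\big)\le2(q_j-\sigma)t+4nb|K_0| .
\]
As $t<|K_0|/\sigma$, the right side is at most $(\eps/2+o(1))|K_0|$. This is a contradiction.
\end{proof}

\section{Arbitrary convex bubbles. Proof of Theorem~\ref{T:main}}\label{S:main}

Following \cite{Fi,GN}, for $z\in K$ we set
\[
I(K,z)=\frac1\sigma\int_S\log\big(h_K(\theta)-z\cdot\theta\big)\,d\theta,\qquad
\E(K)=\max_{z\in K}I(K,z)-\log R(K).
\]
We need two known results.

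\begin{itemize}
\item[(E1)] For every body, $\E(K)\ge0$, and the maximum is attained at an interior point \cite[Section~2]{GN}.
\item[(E2)] Suppose $0\in\inte K$, and the surface area measure of $K$ is a constant multiple of $h_K^{-1}d\theta$. Then $K$ is a ball. Indeed, $K$ is smooth and uniformly convex by \cite{Ca} and Schauder theory, so it is a soliton of the Gauss curvature flow. Such solitons are balls by \cite{BCD}, and by \cite{AL} when $n=2$.
\end{itemize}

If $K$ has dimension $k$ with $1\le k<n$, then $I(K,\cdot)$ differs by a constant from the corresponding functional in the affine hull of $K$. So its maximum is attained in the relative interior. For $k=1$ it is attained at the midpoint.

The monotonicity of $\E$ along the Gauss curvature flow is proved in \cite{GN}. We need a decrease that is uniform over all bodies, including very thin ones. Step~3 below is a form of the subspace concentration phenomenon for cone-volume measures \cite{BLYZ}.

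\begin{prop}\label{P:gap}
Given $\delta>0$ there is $c_0=c_0(n,\delta)>0$ such that every smooth uniformly convex Gauss curvature flow satisfies one of the following:
\[
\A(K_t)\le\delta\ \text{ for some }t\le T/2,\qquad\text{or}\qquad\E(K_{T/2})\le\E(K_0)-c_0 .
\]
\end{prop}

\begin{proof}
Step 1. Suppose not. Then there are flows $K^j_t$ with $\A(K^j_t)>\delta$ on $[0,T_j/2]$, such that $M_j=K^j_{T_j/2}$ satisfies
\[
\E(K^j_0)-\E(M_j)\le1/j .
\]
After scaling, translating and passing to a subsequence, $\operatorname{diam}M_j=1$, $M_j\to M$, and the centroids $b_j$ of $M_j$ converge to a point $b\in M$. In this proof constants may depend on $M$, but not on $j$.

Let $z$ be a maximizer of $I(M,\cdot)$ in the relative interior of $M$. Write $z=(1-s)y+sb$ with $y\in M$ and $0<s\le1$. Choose $y_j\in M_j$ with $y_j\to y$, and put $z_j=(1-s)y_j+sb_j$. By Minkowski's inequality for the centroid,
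\[
M_j-z_j\supset s(M_j-b_j)\supset\frac s{n+1}(M_j-M_j).
\]
John's theorem then gives centred ellipsoids $O_j$ with $O_j\subset M_j-z_j\subset CO_j$. For $t\le T_j/2$, the body $K^j_t$ contains $M_j$ and has at most twice its volume. Consequently
\begin{equation}\label{ell}
O_j\subset K^j_t-z_j\subset CO_j\qquad(0\le t\le T_j/2).
\end{equation}

Let $e_j$ be the direction of the longest axis of $O_j$. Then $h_{O_j}(\theta)\ge c|\theta\cdot e_j|$. So the integrands in $I(M_j,z_j)$ are uniformly integrable, and $I(M_j,z_j)\to I(M,z)$. On the other hand, Fatou's lemma gives $\limsup\max I(M_j,\cdot)\le I(M,z)$. Hence
\begin{equation}\label{almost}
I(M_j,z_j)\ge\max I(M_j,\cdot)-o(1).
\end{equation}
From now on we take $z_j$ as the origin.

Step 2. Let $h$ and $\kappa$ be the support function and Gauss curvature of $K_t=K^j_t$, as functions of the normal. Then $\partial_th=-\kappa$, and the function
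\[
m=\frac{\sigma h}{n|K_t|\kappa}
\]
has mean value one on $S$. By the Cauchy--Schwarz inequality,
\[
-\frac d{dt}\big(I(K_t,0)-\log R(t)\big)=\frac1{n|K_t|}\int_S\frac{(1-m)^2}m\,d\theta\ge\frac{\|1-m\|_1^2}{n\sigma|K_t|}.
\]
By \eqref{almost} and our assumption, the integral of the left side over $[0,T_j/2]$ is at most $o(1)$. Also $\int_0^{T_j/2}|K_t|^{-1}dt=\sigma^{-1}\log2$. So there are times $t_j\le T_j/2$ at which the bodies $L_j=K^j_{t_j}$ satisfy $\|1-m_j\|_1\to0$.

Step 3. Let $r_j$ be the shortest semiaxis of $O_j$, with direction $e'_j$. Put
\[
f_j(\theta)=\frac{(Dh_{L_j}(\theta)\cdot e'_j)(\theta\cdot e'_j)}{h_{L_j}(\theta)}.
\]
The divergence theorem gives
\[
\int_Sm_jf_j\,d\theta=\frac\sigma{n|L_j|}\int_{\partial L_j}(x\cdot e'_j)(\nu\cdot e'_j)\,dS=\frac\sigma n .
\]
By \eqref{ell}, $|f_j|\le C\min\{1,r_j/|\theta\cdot e_j|\}$. If $r_j\to0$ along a subsequence, then both $\int f_j$ and $\int(m_j-1)f_j$ tend to zero, which is impossible. Thus $r_j\ge c$.

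Step 4. By \eqref{ell}, a subsequence of $L_j$ converges to a body $L$ with $0\in\inte L$. The surface area measure of $L_j$ is $n|L_j|\sigma^{-1}m_jh_{L_j}^{-1}\,d\theta$. Surface area measures are weakly continuous, so $L$ satisfies the hypothesis of (E2). Hence $L$ is a ball and $\A(L_j)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Step 1. We first note a stability property of $\E$. Suppose two bodies of equal volume satisfy $|A\sd A'|\le4\eps|A|$. Put $A$ in John position by an affine map. Then the two bodies are Hausdorff close, and so
\[
(1-\eta)A\subset A'\subset(1+\eta)A ,
\]
with dilations about a point of $A$, where $\eta=\eta(n,\eps)\to0$ as $\eps\to0$. This conclusion is affine invariant. The quantity $\max I$ is monotone under inclusion, and it increases by $\log s$ under dilation by $s$. Hence $|\E(A)-\E(A')|\le2\eta$ for small $\eps$.

Step 2. Let $\delta=\delta(n,3)$ be given by Theorem~\ref{T:local}, and let $c_0=c_0(n,\delta/2)$ be given by Proposition~\ref{P:gap}. Fix $\eps=\eps(n)$ so small that $4\eta\le c_0/2$ and $4\eps|B|\le\delta/2$. Put $p_0=\max\{3,p_\eps\}$.

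Let $p\ge p_0$, and let $K_t$ be any solution. Choose a smooth uniformly convex body $K'_0$ with $|K'_0|=|K_0|$ and $|K_0\sd K'_0|\le\eps|K_0|$. Let $K'_t$ be its Gauss curvature flow. By Theorems~\ref{T:limit} and~\ref{T:contr},
\[
|K_t\sd K'_t|\le2\eps|K_0|\le4\eps|K_t|\qquad(0\le t\le T/2).
\]
Proposition~\ref{P:gap} and Step~1 now give the alternative
\[
\A(K_t)\le\delta\ \text{ for some }t\le T/2,\qquad\text{or}\qquad\E(K_{T/2})\le\E(K_0)-c_0/2 .
\]

Step 3. In the second case, restart the flow from $K_{T/2}$. Since $\E\ge0$, this case can occur only finitely many times in succession. Thus $\A(K_t)\le\delta$ at some time $t<T$, and Theorem~\ref{T:local} applies from that time on.
\end{proof}

\appendix
\section{Existence of convex solutions}\label{S:exist}

We prove Theorem~\ref{T:exist} for fixed $p<\infty$. Constants may now depend on $p$ and on the body. We use the Euler method of viability theory \cite{Au}. The geometric input is the concavity of $1/|Du|$ along the faces of a convex body, a property used by Henrot and Shahgholian \cite{HS} for the Bernoulli problem. Let $\|\cdot\|_*$ be the bounded Lipschitz norm on measures.

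\begin{lemma}\label{L:nagumo}
For every body $K$ and every $\eps>0$, there are $\tau\in(0,\eps)$ and a body $K^+\subset K$ with
\begin{equation}\label{nagumo}
\|\chi_K-\chi_{K^+}-\tau\omega_K\|_*<\eps\tau .
\end{equation}
\end{lemma}

\begin{proof}
Step 1. Assume $0\in\inte K$ and write $u=u_K$. For small $s>0$, the function $d_s=\dist(\cdot,\{u\ge s\})$ is positive and concave on $K$, because $\{u<s\}$ is convex. Hence $W_s=(s/d_s)^{p-1}$ is convex and continuous on $K$. We claim that $W_s\to g^{p-1}$ in $L^1(\partial K)$ as $s\downarrow0$, with $g$ as in (G2).

Let $x\in\partial K$ have outer normal $\nu$, and let $d>0$ be small. Push each point of $x+B_d$ outward along its ray from the origin, until it meets the plane $\{y:(y-x)\cdot\nu=d\}$. This does not decrease $u$, since the sublevel sets are convex and contain the origin. As $x\cdot\nu\ge c$, the new point is within $Cd$ of $x$. So it lies in a nontangential cone at $x$ of fixed aperture.

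Let $N$ be the corresponding nontangential maximal function of $|Du|$. Then $\max_{x+B_d}u\le CN(x)d$. For almost every $x$ we also get $\max_{x+B_d}u\le(g(x)+o(1))d$, and the point $x+d\nu$ gives the reverse inequality. Taking $d=d_s(x)$, for which the maximum equals $s$, we find that $s/d_s\to g$ almost everywhere and $s/d_s\le CN$. The claim follows by dominated convergence.

Step 2. Fix $s$ with $\|W_s\,dS-\omega_K\|_{TV}<\eps/2$, and put
\[
K^+=\{x\in K:\dist(x,\partial K)\ge\tau W_s(x)\}.
\]
This is a body for small $\tau$, because the distance to the boundary is concave on $K$. The area measures on the boundaries of the inner parallel bodies converge weakly to $dS$. So the coarea formula shows that $\tau^{-1}(\chi_K-\chi_{K^+})\to W_s\,dS$ weakly, and hence in $\|\cdot\|_*$, as $\tau\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
Let $0<v<|K_0|/2$, and let $\mathcal K$ be the compact set of bodies $K\subset K_0$ with $|K|\ge v$. The maps $K\mapsto\chi_K$ and $K\mapsto\omega_K$ are continuous on $\mathcal K$ for the norm $\|\cdot\|_*$. So \eqref{nagumo} remains true, with the same $\tau$ and $K^+$, when $K$ is replaced by a nearby body.

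By compactness, finitely many pairs $(\tau,K^+)$ with $K^+\subset K_0$ serve for all $K\in\mathcal K$. Starting from $K_0$, we apply these steps for as long as the volume is at least $v$. For small $\eps$ this produces a piecewise constant family $K^\eps_t\in\mathcal K$, $0\le t\le(|K_0|-2v)/\sigma$, with
\[
\Big\|\chi_{K^\eps_t}-\chi_{K_0}+\int_0^t\omega_{K^\eps_s}\,ds\Big\|_*\le C\eps .
\]
By the Arzel\`a--Ascoli argument, a subsequence converges uniformly as $\eps\to0$ to a continuous family satisfying \eqref{weak}. By uniqueness, the families obtained for different $v$ agree. Letting $v\to0$ gives a solution on $[0,T)$.
\end{proof}

\section*{Comments and open problems}

The exponent $p_0(n)$ comes from compactness arguments, and we have no explicit value for it. For $2<p<p_0$ we prove round extinction only near the ball. It is natural to expect that Theorem~\ref{T:main} holds for every $p>2$, but we do not prove this. A first step would be to show that balls are the only convex bodies with $|Du_K|^{p-1}=c\,x\cdot\nu$ on the boundary. Any such proof must degenerate at $p=2$, where all centred ellipsoids satisfy this condition.

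We have not treated nonconvex bubbles, which may break up before they vanish \cite{EE}. Nor have we treated the shear-thickening range $p<2$, where \cite{MK} predicts extinction along a slit.

\end{document}
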